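# The Schur–Agler class in infinitely many variables: the exact domain of norm convergence and sharp finite realizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knese proved that a Schur–Agler function $f$ of infinitely many variables has a transfer function realization, and that its sections $f_N(T)$ converge strongly when $\sup_j\|T_j\|<1$. We prove that they converge in norm, uniformly over $\sup_j\|T_j\|\le r<1$. This also holds for operator-valued $f$ with compact defect at the origin. For that class we prove a converse: norm convergence for all $f$ forces $T$ to be similar to a sequence with $\sup_j\|T_j\|<1$. We then show that on any $n$ points a scalar $f$ agrees with a rational inner Schur–Agler function of at most $\binom n2$ of the variables. This number is optimal for every $n$. Finally, we characterize the finite node sets on which Knese's matrix test decides interpolation, and answer his question about $c_0$ affirmatively.

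## 1. Introduction

Write $\mathbb B(E)$ for the open unit ball of $E=c_{00},c_0,\ell^\infty$ in the supremum norm. For separable Hilbert spaces $\mathcal U,\mathcal Y$, the class $\mathcal A_N(\mathcal U,\mathcal Y)$ consists of the holomorphic $g:\mathbb D^N\to B(\mathcal U,\mathcal Y)$ with $\|g(T)\|\le1$ for all commuting $N$-tuples of strict contractions. Here $g(T)=\sum_\alpha\hat g(\alpha)\otimes T^\alpha$.

A function $f$ on $\mathbb B(c_{00})$ belongs to $\mathcal A_\infty(\mathcal U,\mathcal Y)$ if each section $f_N(z)=f(z_1,\dots,z_N,0,\dots)$ belongs to $\mathcal A_N(\mathcal U,\mathcal Y)$. The scalar classes are written $\mathcal A_N$ and $\mathcal A_\infty$. For a sequence of operators put $\|T\|_\infty=\sup_j\|T_j\|$.

### Known results

Knese's main theorem [7, Theorem 1.5] gives, for $f\in\mathcal A_\infty$, a realization

$$f(z)=A+B\Delta(z)(I-D\Delta(z))^{-1}C,\qquad \Delta(z)=\sum_jz_jP_j. \tag{1}$$

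Here $\begin{pmatrix}A&B\\C&D\end{pmatrix}$ is a contraction and the $P_j$ are the coordinate projections of a state space $\mathcal H=\bigoplus_j\mathcal H_j$. Formula (1) extends $f$ to $\mathbb B(\ell^\infty)$, and we always use this extension. With $\Delta(T)=\sum P_j\otimes T_j$, it also defines $f(T)$ for commuting sequences with $\|T\|_\infty<1$. For such $T$, Knese proves that $f_N(T)\to f(T)$ in the strong operator topology.

Rastogi and Sahu [12] extended the realization and interpolation theorems of [7] to operator-valued functions. Their Agler decompositions converge strongly, and they show that this cannot in general be improved to norm convergence.

A function $w$ on $X\subset\mathbb B(\ell^\infty)$ *passes the matrix test* if $\|w(T)\|\le1$ for every sequence $T$ of commuting, simultaneously diagonalizable, contractive matrices with one-dimensional joint eigenspaces and joint spectrum in $X$. Knese [7, Theorem 1.7] proved that this test characterizes restrictions of $\mathcal A_\infty$ to finite sets $X\subset\ell^2\cap\mathbb B(\ell^\infty)$. Adapting an example of Dritschel and McCullough [3], he showed that it can fail in $\mathbb B(\ell^\infty)$. He asked about $\mathbb B(c_0)$ [7, Remark 1.8].

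Two-point problems on $\mathbb D^N$ need only one variable. Kosiński [8] showed that three-point problems reduce to three variables; for three nodes the Schur and Schur–Agler problems coincide [6, 8]. For $n$ nodes in $\mathbb D^N$, Carathéodory's theorem applied to an Agler decomposition gives the bound $n^2$. I know of no better general bound in the literature.

### New results

Call a sequence $T$ of commuting bounded operators *stable* if each spectral radius $\operatorname{spr}T_j$ is less than $1$. No uniformity or contractivity is assumed. Every $f_N(T)$ is then defined by an absolutely convergent series.

Say that $f\in\mathcal A_\infty(\mathcal U,\mathcal Y)$ has *compact defect* if $I-f(0)^*f(0)$ or $I-f(0)f(0)^*$ is compact. This is automatic for scalar-, matrix-, row- and column-valued functions.

**Theorem A.**

1. *Let $f$ have compact defect and let $0<r<1$. There are numbers $\varepsilon_N\to0$ such that*
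$$\|f(T)-f(T')\|\le(1-r)^{-2}\max_{j\le N}\|T_j-T_j'\|+\varepsilon_N$$
*for any two commuting sequences on the same Hilbert space with $\|T\|_\infty,\|T'\|_\infty\le r$. In particular, $\|f(T)-f_N(T)\|\le\varepsilon_N$.*

2. *Let $T$ be stable. Then $f_N(T)$ converges in norm for every $f$ with compact defect if and only if $\sup_j\|S^{-1}T_jS\|<1$ for some invertible $S$.*

3. *In (2), scalar functions suffice if the $T_j$ are matrices or normal operators. They do not suffice in general.*

In particular, $\mathbb B(\ell^\infty)$ is exactly the set of $z\in\mathbb D^{\mathbb N}$ at which $f_N(z)$ converges for all $f\in\mathcal A_\infty$. The function $f(z)=\operatorname{diag}(z_j)$, used in [12], shows that the compact defect hypothesis cannot be dropped.

The next theorem sharpens the realization (1) on finite sets. It applies in particular to finite-dimensional polydiscs.

**Theorem B.** *Let $n\ge2$, $f\in\mathcal A_\infty$ and $z^1,\dots,z^n\in\mathbb B(\ell^\infty)$. There is a rational inner $g\in\mathcal A_\infty$ that agrees with $f$ at these points, depends on at most $\binom n2$ variables, and has a unitary realization with $\dim\mathcal H\le n^2$.*

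*For every $n$ the number $\binom n2$ is best possible, even if $g$ may be any holomorphic function bounded by $1$.*

For $X=\{z^1,\dots,z^n\}$ put
$$\zeta_j=(z^1_j,\dots,z^n_j),\qquad K=\{(f(z^1),\dots,f(z^n)):f\in\mathcal A_\infty\}.$$
Let $\rho$ denote the pseudohyperbolic distance on $\mathbb D$.

**Theorem C.** *Let $X\subset\mathbb B(\ell^\infty)$ have $n\ge2$ points.*

1. *A vector $w\in\mathbb C^n$ passes the matrix test if and only if $tw\in K$ for all $0\le t<1$. It suffices to test complex symmetric $n\times n$ matrices.*

2. *The test characterizes $K$ if and only if every subsequential limit of $(\zeta_j)$ belongs to $K$. This holds whenever all differences $z^a-z^b$ lie in $c_0$. For $n=2$ it holds exactly when $\sup_j\rho(z^1_j,z^2_j)$ is attained.*

*Moreover, a function on an arbitrary subset of $\mathbb B(c_0)$ extends to a member of $\mathcal A_\infty$ if and only if it passes the matrix test.*

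**Sources of the methods.** The passage from exponential decay to similarity in Theorem A uses Paulsen's theorem. It is related to the similarity criteria of Rota [13], Shalit–Shamovich [15] and Scherer–Shalit–Shamovich [14]. Theorem B rests on a formula for the dual interpolation norm. Hartz and Wang [4] describe the dual Schur–Agler norm by optimization over a convex cone. We instead optimize over a manifold of dimension $\binom n2$. We reach it by taking the geometric mean of a Hilbert norm and its dual, a device familiar from Pisier's self-dual space $OH$ [11]. We then adapt the classical derivation of Helly-type theorems from the Knaster–Kuratowski–Mazurkiewicz lemma.

## 2. Preliminaries

We use the following standard facts.

* On finite stable tuples, the power series calculus is multiplicative and respects similarities and characters. If the tuple consists of contractions and $g$ is Schur–Agler, then $\|g(T)\|\le1$: apply the definition to $tT$ and let $t\uparrow1$.
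* If $\operatorname{Re}Y\ge\delta I$ with $\delta>0$, and $\theta$ is holomorphic and bounded by $1$ on the right half-plane, then $\|\theta(Y)\|\le1$. This is von Neumann's inequality.
* The polynomials, with matrix norms $\sup\|p(T)\|$ taken over commuting contractions, form a unital operator algebra $\mathfrak A$.
* (Paulsen [10, Theorem 9.1].) A unital completely bounded homomorphism from a unital operator algebra into $B(H)$ is similar to a completely contractive one.
* (Agler [1].) A function belongs to $\mathcal A_N(\mathcal U,\mathcal Y)$ if and only if it has a contractive realization (1) with $N$ summands.

For completeness, here is a short proof of the known realization theorem.

**Proposition 1** ([7, 12]). *Every $f\in\mathcal A_\infty(\mathcal U,\mathcal Y)$ has a contractive realization (1).*

*Proof.* Realize each $f_N$ and put $u_N(z)=(I-D_N\Delta_N(z))^{-1}C_N$. Then $\|u_N(z)\|\le(1-\|z\|_\infty)^{-1}$. For $M\le N$, contractivity shows that
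$$I-f(w)^*f(z)-\sum_{j\le M}(1-z_j\bar w_j)\,u_N(w)^*P_j^{N}u_N(z)$$
is a positive kernel on $\mathbb D^M$. Indeed, the omitted terms with $j>M$ are positive kernels there.

Take weak operator limits along a free ultrafilter in $N$, and factor the limit of $u_N(w)^*P_j^Nu_N(z)$ as $v_j(w)^*v_j(z)$. Letting $M\to\infty$ shows that the column $v(z)=(v_j(z))_j$ is bounded for each $z\in\mathbb B(c_{00})$. It also shows that
$$(e,\Delta(z)v(z)e)\longmapsto(f(z)e,v(z)e)$$
extends linearly to a contraction. Solving its two block equations gives (1). ∎

Write $T^{(N)}=(T_1,\dots,T_N,0,\dots)$. Expanding (1) into homogeneous terms shows that $f(T^{(N)})=f_N(T)$ when $T$ is commuting and $\|T\|_\infty<1$.

## 3. Proof of Theorem A

### 3.1. Uniform norm convergence

We suppress factors $\otimes I$. Since $C^*C\le I-A^*A$ and $BB^*\le I-AA^*$, either $C$ or $B$ is compact. Taking adjoints in (1) interchanges their roles, so assume that $C$ is compact.

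Let $\Pi_N=\sum_{j>N}P_j$. For a compact operator $E:\mathcal U\to\mathcal H$ define
$$\gamma_{m,N}(E)=\sup_{\|T\|_\infty\le1}\|\Pi_N(D\Delta(T))^mE\|\le\|E\|.$$
We claim that $\gamma_{m,N}(E)\to0$ as $N\to\infty$, for every $m$ and $E$. For $m=0$ this follows from compactness. The identity
$$D\Delta(T)E=\sum_{j\le M}(DP_jE\otimes I)(I\otimes T_j)+D\Delta(T)\Pi_ME$$
gives
$$\gamma_{m+1,N}(E)\le\sum_{j\le M}\gamma_{m,N}(DP_jE)+\|\Pi_ME\|.$$
Letting $N\to\infty$ and then $M\to\infty$ proves the claim by induction.

The resolvent identity gives, as in [7],
$$f(T)-f(T')=B(I-\Delta(T')D)^{-1}\Delta(T-T')(I-D\Delta(T))^{-1}C. \tag{2}$$
Insert $I=(I-\Pi_N)+\Pi_N$ after $\Delta(T-T')$, and expand the last inverse in the second term. This gives the asserted inequality with
$$\varepsilon_N=\frac2{1-r}\sum_{m\ge0}r^m\gamma_{m,N}(C).$$
These numbers tend to zero by dominated convergence. This proves part (1). Conjugating by $I\otimes S$ proves sufficiency in part (2).

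### 3.2. Norm convergence forces similarity

Let $T$ be stable, and assume that $f_N(T)$ converges in norm for every $f$ with compact defect.

Let $\mathcal L$ be the set of pencils $L(z)=D\Delta(z)$ with finite-dimensional state space and $\|D\|\le1$. Each involves finitely many variables, and $\lambda\mathcal L\subset\mathcal L$ for $|\lambda|\le1$.

Fix $N$ and choose $q$ with $\max_{j\le N}\operatorname{spr}T_j<q<1$. In Rota's equivalent Hilbert norm
$$\Big(\sum_{\alpha\in\mathbb N_0^N}q^{-2|\alpha|}\|T^\alpha h\|^2\Big)^{1/2},$$
the operators $T_1,\dots,T_N$ have norm at most $q$. Hence $I-L(T)$ is invertible for every $L\in\mathcal L$, and
$$\sup_{L\in\mathcal L}\|(I-L(T^{(N)}))^{-1}\|<\infty\quad\text{for each }N. \tag{3}$$

**Step 1: $M:=\sup_{L\in\mathcal L}\|(I-L(T))^{-1}\|$ is finite.**

Otherwise there are $L_k\in\mathcal L$ and unit vectors $\xi_k$ such that $\delta_k=\|(I-L_k(T))\xi_k\|$ lies in $(0,1)$ and tends to $0$. Put
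$$a_k=1-\delta_k,\qquad \phi_k=(a_kI-L_k)(I-a_kL_k)^{-1},\qquad f=\bigoplus_k\phi_k.$$
By von Neumann's inequality, $f$ is Schur–Agler. It has compact defect, because the blocks are finite-dimensional and $\phi_k(0)=a_kI$. Also
$$I-\phi_k=\delta_k(I+L_k)(I-a_kL_k)^{-1}.$$
By (3), $\|I-\phi_k(T^{(N)})\|\to0$ as $k\to\infty$, for each fixed $N$.

On the other hand, the vector $\eta_k=(I-a_kL_k(T))\xi_k$ has norm at most $2\delta_k$, while
$$\|(I-\phi_k(T))\eta_k\|=\delta_k\|(I+L_k(T))\xi_k\|\ge\delta_k(2-\delta_k).$$
Thus $\|I-\phi_k(T)\|\ge1-\delta_k/2$. Each $\phi_k$ involves finitely many variables, so for every $N$,
$$\sup_{N'>N}\|f_{N'}(T)-f_N(T)\|\ge\limsup_k\|\phi_k(T)-\phi_k(T^{(N)})\|\ge1.$$
This contradicts norm convergence.

**Step 2: exponential decay.**

Put $R=1+1/(2M+2)$, and let $Y=L(T)$ with $L\in\mathcal L$. For $|\lambda|=1$ we have $\|\lambda Y(I-\lambda Y)^{-1}\|\le M+1$. For $1\le s\le R$, factor
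$$I-s\lambda Y=(I-\lambda Y)\big(I-(s-1)\lambda Y(I-\lambda Y)^{-1}\big).$$
It follows that $(I-\mu Y)^{-1}$ exists and has norm at most $2M$ for all $|\mu|\le R$. Cauchy's estimates give
$$\|L(T)^m\|\le2MR^{-m}\qquad(L\in\mathcal L,\ m\ge0). \tag{4}$$

**Step 3: similarity.**

Let $p$ be a matrix polynomial of norm at most $1$ over $\mathfrak A$. Realize it with finitely many summands. Its homogeneous part of degree $m\ge1$ is
$$p^{[m]}=B\Delta(D\Delta)^{m-1}C.$$
The span of the ranges of the operators $P_{j_l}DP_{j_{l-1}}\cdots DP_{j_1}C$, for $1\le l\le m$, is finite-dimensional and reduces every $P_j$. Compressing the realization to this span does not change $p^{[m]}$.

Apply (4) to the compressed pencils $\Delta$ and $D\Delta$. This yields $\|p^{[m]}(T)\|\le4M^2R^{-m}$. For fixed $s\in(1,R)$ we obtain
$$\|p(sT)\|\le1+4M^2\sum_{m\ge1}(s/R)^m.$$
So $p\mapsto p(sT)$ is completely bounded on $\mathfrak A$. Paulsen's theorem gives an invertible $S$ with $\|S^{-1}T_jS\|\le1/s$ for all $j$. This proves part (2).

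### 3.3. What scalar functions detect

**Lemma 2.** *If $T$ is stable and $f_N(T)$ converges in norm for all scalar $f\in\mathcal A_\infty$, then $\|T\|_\infty<\infty$ and $\sup_j\operatorname{spr}T_j<1$.*

*Proof.* If $\|T_{j_k}\|\ge2^k$ along a subsequence, then $f=\sum2^{-k}z_{j_k}$ violates the hypothesis.

Suppose that $\sup_j\operatorname{spr}T_j=1$. We construct
$$\psi_0=1,\qquad \psi_k=\psi_{k-1}+c_k\frac{\omega_kz_{j_k}}{1-\omega_kz_{j_k}},$$
with $j_k$ increasing, $|\omega_k|=1$ and $0<c_k\le2^{-k}$. Any such function has real part at least $1/2$ on commuting strict contractions.

Given $\psi_{k-1}$, put $M_k=\|\psi_{k-1}(T)\|$. Choose $j_k>j_{k-1}$ so that $a=\operatorname{spr}T_{j_k}$ satisfies
$$2^{-k}a/(1-a)\ge e^\pi M_k.$$
Choose a character $\chi_k$ of the unital Banach algebra generated by $T$, and a unimodular $\omega_k$, with $\omega_k\chi_k(T_{j_k})=a$.

The number $b=\chi_k(\psi_{k-1}(T))$ has positive real part and $|b|\le M_k$. Hence there is $t\in(0,e^\pi M_k]$ with $|b+t|=e^\pi|b|$. Set $c_k=t(1-a)/a$. Then $\chi_k(\psi_k(T))=b+t$.

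On $\mathbb B(c_{00})$ let $\psi=\lim\psi_k$ and $f=e^{-\pi/2}\psi^{\,i}$, using the principal branch. Then $f\in\mathcal A_\infty$. The numbers $b^i$ and $(b+t)^i$ point in opposite directions and have moduli at least $e^{-\pi/2}$. Applying $\chi_k$ gives
$$\|f_{j_k}(T)-f_{j_{k-1}}(T)\|\ge2e^{-\pi},$$
a contradiction. ∎

For normal operators, Lemma 2 gives $\|T\|_\infty<1$. For matrices, put the $T_j$ simultaneously in upper triangular form and conjugate by $\operatorname{diag}(1,\epsilon,\epsilon^2,\dots)$. Since $\|T\|_\infty<\infty$, the off-diagonal parts become uniformly small. This proves the first assertion of part (3).

### 3.4. Scalar functions do not suffice in general

Fix $m\ge2$. Put $p=16^m$, and let $F$ be the $p\times p$ unitary Fourier matrix, so $|F_{ij}|=p^{-1/2}$. Let $\mathcal G$ have orthonormal basis $e_j,g_j,h_{ij},y_i$, where $1\le i,j\le p$. Define
$$\mathsf A_ie_j=h_{ij},\qquad \mathsf A_ig_j=F_{ij}y_i,\qquad \mathsf B_je_j=g_j,\qquad \mathsf B_jh_{ij}=F_{ij}y_i,$$
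with all other basis vectors sent to zero. These operators are contractions. They satisfy
$$\mathsf A_i\mathsf A_{i'}=\mathsf B_j\mathsf B_{j'}=0,\qquad \mathsf A_i\mathsf B_j=\mathsf B_j\mathsf A_i=F_{ij}\,y_ie_j^*.$$
Moreover $\mathsf A_i^*\mathsf A_{i'}=0$ for $i\ne i'$, and $\mathsf B_j\mathsf B_{j'}^*=0$ for $j\ne j'$.

Let $H_m=\bigotimes_{1\le a<b\le m}\mathcal G$. For $1\le k\le m$ and $\mathbf i=(i_l)_{l\ne k}$, define $T_{k,\mathbf i}$ to act

* as $\mathsf A_{i_l}$ in the factor $(l,k)$, for $l<k$;
* as $\mathsf B_{i_l}$ in the factor $(k,l)$, for $l>k$;
* as the identity in all other factors.

These contractions commute, and the product of any two with the same $k$ is zero. Extend them by zero to $\bigoplus_mH_m$ and list them block by block. This gives a stable sequence $T$.

*Convergence.* Let $f\in\mathcal A_\infty$. Since $|f|\le1$, its Taylor coefficients have $\ell^2$-norm at most $1$, and its linear coefficients have $\ell^1$-norm at most $1$.

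On $H_m$, group the nonzero monomials of degree at least two according to the set of indices $k$ that occur. Within one group, a monomial $M_{\alpha\beta}$ is specified by its list $\alpha$ of $\mathsf A$-indices and its list $\beta$ of $\mathsf B$-indices. It has a tensor factor $\mathsf A_i\mathsf B_j$, so its norm is at most $p^{-1/2}$. Different $\alpha$ give orthogonal ranges, and different $\beta$ give orthogonal initial spaces. Hence
$$\Big\|\sum c_{\alpha\beta}M_{\alpha\beta}\Big\|\le p^{-1/2}\Big(\sum|c_{\alpha\beta}|^2\Big)^{1/2}.$$
There are at most $2^m$ groups, so the terms of degree at least two contribute at most $2^{-m}$. The linear terms contribute at most a tail of a convergent series.

Thus $\sup_N\|f_N(T)|_{H_m}-f(0)I\|\to0$ as $m\to\infty$. On each $H_m$ the sequence $f_N(T)$ is eventually constant. Therefore $f_N(T)$ converges in norm.

*Failure of similarity.* Suppose that all $T_j$ have norm at most $q<1$ in an equivalent Hilbert norm $\|\cdot\|_*$. For $0\le k\le m$, let $E_k\subset H_m$ be the tensor product whose $(a,b)$ factor is
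$$\operatorname{span}\{e_j\}\ \text{ if }k<a,\qquad \operatorname{span}\{g_j\}\ \text{ if }a\le k<b,\qquad \operatorname{span}\{y_i\}\ \text{ if }b\le k.$$
Let $\tau_k=\sum_v\|v\|_*^2$, summed over a basis of $E_k$ that is orthonormal in the original norm. This sum does not depend on the basis.

We have $\mathsf B_je_j=g_j$ and $\mathsf A_i\big(\sum_j\overline{F_{ij}}g_j\big)=y_i$. Taking tensor products gives an orthonormal basis of $E_{k-1}$ that is carried onto an orthonormal basis of $E_k$, each vector by a suitable $T_{k,\mathbf i}$. So $\tau_k\le q^2\tau_{k-1}$, and $\tau_m\le q^{2m}\tau_0$. Since $\dim E_m=\dim E_0$, this contradicts the equivalence of the norms for large $m$.

This completes the proof of Theorem A. ∎

## 4. A formula for the dual interpolation norm

From now on all functions are scalar. Fix nodes $z^1,\dots,z^n$, not necessarily distinct, and put $Z_j=\operatorname{diag}\zeta_j$.

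For a finite set $J$ of indices, let $K_J\subset\mathbb C^n$ be the set of value vectors of Schur–Agler functions of the variables in $J$. It is convex and balanced, and it is compact by Montel's theorem. Its support function is
$$h_J(c)=\max_{w\in K_J}\operatorname{Re}(c\cdot w),\qquad c\cdot w=\sum_ac_aw_a.$$
Vectors are multiplied coordinatewise; in particular, $x^2=(x_a^2)_a$.

For a positive definite matrix $G$ put $G^\vee=\overline G^{-1}$, where the bar denotes entrywise conjugation. Define
$$\mathcal P=\{Q>0:Q^\vee=Q\},\qquad \mathcal P_J=\{Q\in\mathcal P:Z_j^*QZ_j\le Q\text{ for all }j\in J\}.$$
Taking logarithms shows that
$$\mathcal P=\{e^{iY}:Y\text{ real and skew-symmetric}\}.$$
Thus $\mathcal P$ is smoothly parametrized by $\mathbb R^d$, where $d=\binom n2$.

If $Q\in\mathcal P$, then $R=Q^{1/2}$ satisfies $R^{\mathsf T}=R^{-1}$. Also $\operatorname{tr}Q^{-1}=\operatorname{tr}Q$, so the sublevel sets of the trace in $\mathcal P$ are compact. Each $\mathcal P_J$ is closed in $\mathcal P$ and contains $I$.

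For $0<t<1$, the weighted geometric mean is
$$G\#_tG'=G^{1/2}(G^{-1/2}G'G^{-1/2})^tG^{1/2}.$$
We use three standard properties [2, 9].

* **(G1)** $G\#_tG'\le(1-t)G+tG'$, with equality only if $G=G'$.
* **(G2)** If $Z^*GZ\le G$ and $Z^*G'Z\le G'$, then $Z^*(G\#_tG')Z\le G\#_tG'$. This follows from the transformer inequality and monotonicity.
* **(G3)** $(G\#_tG')^\vee=G^\vee\#_tG'^\vee$, and $\#_{1/2}$ is symmetric.

In particular, $\mathcal P_J$ is closed under every $\#_t$.

**Proposition 3.** *For every finite $J$ and every $x\in\mathbb C^n$,*
$$h_J(x^2)=\inf_{Q\in\mathcal P_J}x^*Qx.$$

*Proof.* Let $Q\in\mathcal P_J$ and $R=Q^{1/2}$. The matrices $RZ_jR^{-1}$, $j\in J$, are commuting contractions with spectra in $\mathbb D$. So $\|RWR^{-1}\|\le1$ whenever $w\in K_J$ and $W=\operatorname{diag}w$. The inequality "$\le$" now follows from
$$|x^2\cdot w|=|(Rx)^{\mathsf T}(RWR^{-1})(Rx)|\le\|RWR^{-1}\|\;x^*Qx. \tag{5}$$

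For the converse, put $c=x^2$ and $h=h_J(c)$. Assume first that every $x_a\ne0$ and that the coordinates in $J$ separate the $n$ nodes. Then the evaluation map $Eg=(g(z^a))_a$ sends the polynomials in these variables onto $\mathbb C^n$.

The functional $g\mapsto c\cdot Eg$ has norm at most $h$ on this subalgebra of $\mathfrak A$. Extend it by Hahn–Banach to a containing $C^*$-algebra. Polar decomposition and the GNS construction give commuting contractions $S=(S_j)_{j\in J}$ and vectors $\xi,\eta$ with
$$c\cdot Eg=\langle g(S)\xi,\eta\rangle,\qquad\|\xi\|^2,\|\eta\|^2\le h.$$
Define Hilbertian seminorms on $\mathbb C^n$ by
$$p_1(u)=\inf_{Eg=u}\|g(S)\xi\|,\qquad p_2(u)=\inf_{Eg=u}\|g(S)^*\eta\|,\qquad q^2=\tfrac12(p_1^2+p_2^2).$$
Each $Z_j$, $j\in J$, is contractive for $q$, and $q(1,\dots,1)^2\le h$. We have $|c\cdot uv|\le p_1(u)p_2(v)$. By symmetry in $u,v$ and Cauchy–Schwarz,
$$|c\cdot uv|\le\tfrac12\big(p_1(u)p_2(v)+p_2(u)p_1(v)\big)\le q(u)q(v).$$

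Define a matrix $G\ge0$ by $(xu)^*G(xu)=q(u)^2$. Then
$$Z_j^*GZ_j\le G,\qquad x^*Gx\le h,\qquad |u^{\mathsf T}v|^2\le(u^*Gu)(v^*Gv).$$
The last inequality shows that $G>0$. Maximizing over $v$ in it gives $G^\vee\le G$. Transposing the contraction $G^{1/2}Z_jG^{-1/2}$ gives $Z_j^*G^\vee Z_j\le G^\vee$.

By (G1)–(G3), the matrix $Q=G\#_{1/2}G^\vee$ belongs to $\mathcal P_J$ and satisfies $Q\le G$. Hence $x^*Qx\le h$.

If some entries of $x$ vanish, apply this argument to the nodes in the support of $x$, and take the direct sum of $Q$ with an identity matrix. The case $x=0$ is trivial.

Finally, suppose that $J$ does not separate the nodes. Adjoin an auxiliary coordinate, indexed by $0$, that takes $n$ distinct values of modulus at most $\epsilon$. By the Schwarz lemma, setting this coordinate to zero changes each value of a Schur function by at most $2\epsilon$. Therefore
$$\inf_{\mathcal P_J}x^*Qx\le\inf_{\mathcal P_{J\cup\{0\}}}x^*Qx=h_{J\cup\{0\}}(c)\le h+2\epsilon\|c\|_1.$$
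Let $\epsilon\to0$. ∎

## 5. Proof of Theorem B

### 5.1. Reduction to finitely many variables

**Lemma 4.** *Suppose that $f$ has a contractive realization using only variables in a nonempty set $J\subset\mathbb N$, possibly infinite. Then $f$ agrees at $z^1,\dots,z^n$ with a function that has a unitary realization of state dimension at most $n^2$ and uses only variables in $J$. In particular, $K=\bigcup_{J\text{ finite}}K_J$.*

*Proof.* Put $w_a=f(z^a)$. The realization gives positive semidefinite matrices $\Gamma_0,\Gamma_j$ with summable traces such that
$$1-w_a\bar w_b=\Gamma_0(a,b)+\sum_{j\in J}(1-z_j^a\overline{z_j^b})\Gamma_j(a,b).$$
Absorb $\Gamma_0$ into one $\Gamma_j$, using positivity of the Szegő kernel and the Schur product theorem. Split each $\Gamma_j$ into positive matrices of rank one. The left side $v$ is now a convergent series $\sum_kv_k$ of Hermitian matrices
$$v_k=\big[(1-z_{j_k}^a\overline{z_{j_k}^b})\,u_k(a)\overline{u_k(b)}\big]_{a,b}.$$

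We claim that $v$ is a finite nonnegative combination of the $v_k$. Otherwise, finite-dimensional separation gives a nonzero linear functional $\ell$ on their real span with $\ell(v)\le0$ and $\ell(v_k)\ge0$ for all $k$. Summing forces $\ell(v_k)=0$ for all $k$, which is impossible.

By Carathéodory's theorem for cones, $m\le n^2$ terms suffice. Relabel them, absorb the coefficients into the $u_k$, and put $u(a)=(u_k(a))_{k\le m}$ and $\Delta(z)=\operatorname{diag}(z_{j_k})$. The map
$$(1,\Delta(z^a)u(a))\longmapsto(w_a,u(a))$$
preserves inner products, so it extends to a unitary on $\mathbb C^{1+m}$. The transfer function of this unitary is rational inner and takes the values $w_a$. ∎

### 5.2. Removing variables

We use the Knaster–Kuratowski–Mazurkiewicz lemma [5] in the following form. Let $F_j$, $j\in J$, be closed subsets of the simplex of probability vectors on a finite set $J$. If every $\lambda$ lies in some $F_j$ with $\lambda_j>0$, then $\bigcap_jF_j\ne\emptyset$.

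**Proposition 5.** *If $J$ is finite and $|J|>d=\binom n2$, then $K_J=\bigcup_{j\in J}K_{J\setminus\{j\}}$.*

*Proof.* Suppose that $w=(g(z^a))_a\in K_J$ lies in none of the compact sets $K_{J\setminus\{j\}}$.

**Step 1: general position.** Put $\nu_j(Q)=\|Q^{1/2}Z_jQ^{-1/2}\|$. Then $\mathcal P_J$ is defined by the constraints $\nu_j\le1$.

The map $(\nu_j)_{j\in J}:\mathcal P\cong\mathbb R^d\to\mathbb R^J$ is locally Lipschitz. Since $|J|>d$, its image has measure zero. Choose a point $s$ outside the image with all $s_j>1$ and close to $1$.

Replace each $\zeta_j$ by $\zeta_j/s_j$, and replace $w$ by the values of $g$ at the new nodes. The sets $K_{J\setminus\{j\}}$ can only shrink, and $w$ moves arbitrarily little. So our supposition persists. In addition,
$$\text{no }Q\in\mathcal P\text{ satisfies }\nu_j(Q)=1\text{ for all }j\in J. \tag{6}$$

**Step 2: a regularized minimizer.** For $\epsilon>0$ let
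$$\Phi_\epsilon(x,Q)=x^*Qx+\epsilon\operatorname{tr}Q.$$
This function attains its minimum over $\mathcal P_J$, because its sublevel sets are compact. The minimizer $Q_\epsilon(x)$ is unique by (G1). Comparison with $Q=I$ bounds its trace locally uniformly in $x$, so uniqueness makes it continuous in $x$.

If $\Sigma$ is a diagonal matrix of signs, then $Q\mapsto\Sigma Q\Sigma$ preserves $\mathcal P$, the trace and every $\nu_j$. Hence $Q_\epsilon(\Sigma x)=\Sigma Q_\epsilon(x)\Sigma$. The active set
$$\operatorname{Act}_\epsilon(c)=\{j\in J:\nu_j(Q_\epsilon(x))=1\},\qquad x^2=c,$$
therefore depends only on $c$. For each $j$, the set $\{c:j\in\operatorname{Act}_\epsilon(c)\}$ is closed. To see this, pass to a convergent subsequence of square roots.

Inactive constraints can be dropped:
$$\operatorname{Act}_\epsilon(x^2)\subset J'\subset J\quad\Longrightarrow\quad Q_\epsilon(x)\text{ minimizes }\Phi_\epsilon(x,\cdot)\text{ over }\mathcal P_{J'}. \tag{7}$$
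Indeed, suppose that $Q'\in\mathcal P_{J'}$ had a smaller value. Then $Q_\epsilon(x)\#_tQ'$ would lie in $\mathcal P_{J'}$, and for small $t$ it would satisfy the remaining constraints by continuity. By (G1) its value would be smaller than the minimum over $\mathcal P_J$.

**Step 3: the covering argument.** By separation and scaling, choose $c^j\in\mathbb C^n$ with
$$\operatorname{Re}(c^j\cdot w)\ge h_{J\setminus\{j\}}(c^j)+1.$$
For a probability vector $\lambda$ on $J$, put $c(\lambda)=\sum_j\lambda_jc^j$. Support functions are convex and increase with the index set. Hence
$$\operatorname{Re}(c(\lambda)\cdot w)\ge h_{J'}(c(\lambda))+1\quad\text{whenever $\lambda$ vanishes on }J'\subset J. \tag{8}$$

For fixed $\epsilon$, the closed sets $F_j=\{\lambda:j\in\operatorname{Act}_\epsilon(c(\lambda))\}$ have empty intersection by (6). The lemma quoted above therefore gives a $\lambda^\epsilon$ that vanishes on $\operatorname{Act}_\epsilon(c(\lambda^\epsilon))$.

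Choose $x_\epsilon$ with $x_\epsilon^2=c(\lambda^\epsilon)$. Along a suitable sequence $\epsilon\to0$, the active set is a fixed set $J'$, while $\lambda^\epsilon\to\lambda$ and $x_\epsilon\to x$. For every $Q\in\mathcal P_{J'}$, Proposition 3 and (7) give
$$\operatorname{Re}(c(\lambda^\epsilon)\cdot w)\le h_J(x_\epsilon^2)\le\Phi_\epsilon(x_\epsilon,Q_\epsilon(x_\epsilon))\le x_\epsilon^*Qx_\epsilon+\epsilon\operatorname{tr}Q.$$
Pass to the limit and then take the infimum over $Q$. By Proposition 3,
$$\operatorname{Re}(c(\lambda)\cdot w)\le h_{J'}(c(\lambda)).$$
Since $\lambda$ vanishes on $J'$, this contradicts (8). ∎

To obtain the first assertion of Theorem B, use Lemma 4 to pass to finitely many variables. Apply Proposition 5 until at most $\binom n2$ remain, and then apply Lemma 4 again.

### 5.3. Sharpness

Use $\binom n2$ coordinates $z_{ab}$, indexed by $1\le a<b\le n$. Let $\epsilon>0$ be small and put $r=(1-\epsilon)/(1+\epsilon)$. Define the nodes by
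$$z^a_{ab}=r,\qquad z^b_{ab}=-r,\qquad z^c_{ab}=0\quad(c\ne a,b).$$
All further coordinates are zero.

For $a<b$ put $u_{ab}=(1-z_{ab})/(1+z_{ab})$ and $u_{ba}=1/u_{ab}$. For all $a\ne b$ we then have $u_{ab}(z^a)=\epsilon$ and $u_{ab}(z^b)=1/\epsilon$, and $u_{ab}=1$ at the other nodes. Define
$$\Psi=\sum_{a=1}^n\Big(\frac ia+\sum_{b\ne a}u_{ab}\Big)^{-1},\qquad f=\frac{\Psi-1}{\Psi+1}.$$
The set of operators with positive invertible real part is closed under sums, inverses and addition of imaginary scalars. Hence $f$ is Schur–Agler.

At $z^c$, the summand with $a=c$ equals $-ic+O(\epsilon)$, and every other summand is $O(\epsilon)$. So for $a\ne b$,
$$1-\rho(f(z^a),f(z^b))^2=\frac{4\operatorname{Re}\Psi(z^a)\operatorname{Re}\Psi(z^b)}{|\Psi(z^a)+\overline{\Psi(z^b)}|^2}=O(\epsilon^2).$$

Suppose that a holomorphic function $g$ of finitely many variables is bounded by $1$, has the same values at the nodes, and does not depend on $z_{ab}$. In every other coordinate, $z^a$ and $z^b$ are at pseudohyperbolic distance at most $r$. The Schwarz–Pick lemma on the polydisc gives
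$$1-\rho(g(z^a),g(z^b))^2\ge1-r^2\ge\epsilon.$$
For small $\epsilon$ this is a contradiction. Thus every interpolant depends on all $\binom n2$ coordinates. ∎

## 6. Proof of Theorem C

**Part (1).** Write $[N]=\{1,\dots,N\}$, and choose $N_0$ so that the first $N_0$ coordinates separate $X$. By polynomial interpolation, $K_{[N_0]}$ is a neighbourhood of $0$. Since $K$ is convex,
$$\overline K=\{w:tw\in K\text{ for all }0\le t<1\}.$$
By Lemma 4, each vector in $K$ comes from a Schur–Agler function of finitely many variables, so it passes the test. By continuity, so does each vector in $\overline K$.

Conversely, suppose that $w$ passes the test for complex symmetric $n\times n$ matrices.

We first show that $\mathcal P_{[N_0]}$ is compact. Choose $\delta>0$ with $\delta e_a\in K_{[N_0]}$ for every standard basis vector $e_a$. For $Q\in\mathcal P_{[N_0]}$ and $R=Q^{1/2}$,
$$Q_{aa}=\|(Re_a)(Re_a)^{\mathsf T}\|=\|R\operatorname{diag}(e_a)R^{-1}\|\le1/\delta.$$
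So the trace is bounded on $\mathcal P_{[N_0]}$, as required.

Fix $x\in\mathbb C^n$. For $N\ge N_0$, Proposition 3 gives $Q_N\in\mathcal P_{[N]}$ with $x^*Q_Nx=h_{[N]}(x^2)$. A subsequence converges to some $Q\in\bigcap_N\mathcal P_{[N]}$, and
$$x^*Qx=\sup_{v\in K}\operatorname{Re}(x^2\cdot v).$$
With $R=Q^{1/2}$, the matrices $RZ_jR^{-1}=RZ_jR^{\mathsf T}$ are complex symmetric contractions of the kind used in the test. By (5), $\operatorname{Re}(x^2\cdot w)\le x^*Qx$. Every vector is a coordinatewise square, so separation gives $w\in\overline K$.

**Part (2).** By part (1), the test characterizes $K$ exactly when $K$ is closed. Each $\zeta_j$ lies in $K$, so the stated condition is necessary.

Assume the condition, and let $w^k\in K$ converge to $w$. By Theorem B,
$$w^k=g_k(\zeta_{j_1(k)},\dots,\zeta_{j_d(k)}),\qquad g_k\in\mathcal A_d,\quad d=\tbinom n2,$$
where $g_k$ is applied coordinatewise. Pass to a subsequence such that $g_k\to g\in\mathcal A_d$ locally uniformly and $\zeta_{j_i(k)}\to\eta_i$ for each $i$. The $\zeta_j$ lie in a compact subset of $\mathbb D^n$. Hence $\eta_i\in\mathbb D^n$ and $w=g(\eta_1,\dots,\eta_d)$.

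Each $\eta_i$ is either a term or a subsequential limit of $(\zeta_j)$, so $\eta_i\in K$. It is therefore the value vector of a Schur–Agler function $\phi_i$ of finitely many variables. By the maximum principle, $|\phi_i|<1$.

On commuting strict contractions, the $\phi_i$ give commuting contractions with spectra in $\mathbb D$. Thus $g(\phi_1,\dots,\phi_d)$ is Schur–Agler, and $w\in K$. So $K$ is closed.

If all differences $z^a-z^b$ lie in $c_0$, then every subsequential limit of $(\zeta_j)$ is a constant vector in $\mathbb D^n$. Such a vector lies in $K$.

If $n=2$, Theorem B gives $K=\bigcup_jK_{\{j\}}$. By the Schwarz–Pick lemma, $K_{\{j\}}$ consists of the unimodular constant pairs and the pairs in $\mathbb D^2$ with $\rho(w_1,w_2)\le\rho(z_j^1,z_j^2)$. The supremum of these bounds is less than $1$. The union is closed exactly when that supremum is attained.

**Arbitrary subsets of $\mathbb B(c_0)$.** Necessity follows from the finite case. For sufficiency, part (2) shows that every finite subproblem is solvable. It remains to show that $\mathcal A_\infty$ is compact under pointwise convergence on $\mathbb B(c_0)$.

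By (2), all its members are Lipschitz with constant $(1-r)^{-2}$ on the ball of radius $r$. A pointwise convergent net therefore has a continuous limit and converges locally uniformly on each $\mathbb D^N$. So the limit restricts to a member of $\mathcal A_\infty$ on $\mathbb B(c_{00})$. By density, it equals the extension of that member on $\mathbb B(c_0)$.

Tychonoff's theorem now gives compactness, and the finite intersection property gives an interpolant on the whole set. ∎

**Remark.** No weaker condition on the sizes of the coordinates can replace $c_0$. Given $v\in\mathbb B(\ell^\infty)\setminus c_0$, let $\beta=\limsup|v_j|>0$ and put $z_j=\min\{|v_j|,(1-1/j)\beta\}$. Then $|z_j|\le|v_j|$, and $\sup_j|z_j|=\beta$ is not attained. By Theorem C, the matrix test does not characterize interpolation on $\{0,z\}$.
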